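# Twistor Origin of the Type II Supergravity Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkovits conjectured that the Type II supergravity equations, including those of the Ramond-Ramond fields, follow from a purely bosonic twistor-like string by demanding that its gauge-fixed form be independent of the patch of pure spinor space. A precise classical version of this conjecture is proved, together with its converse. The BRST charges can be made patch independent exactly when the background extends to a superspace of generalized supergravity, and the pure spinor action is then determined by the charges. For Type IIB, the ordinary equations are shown to hold exactly when the charges also preserve a patch-independent measure.

## 1. Introduction

The pure spinor formalism [1] describes the superstring with the BRST charge $Q=\oint\lambda^\alpha d_\alpha$, where $\lambda\gamma^a\lambda=0$. Berkovits and Howe [2] coupled it to curved Type II superspace. They began with a general superspace sigma model and obtained supergravity constraints by imposing nilpotency and holomorphicity of the BRST currents.

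In 2014, Berkovits [3] derived the flat-space formalism from a bosonic action with the twistor-like constraint $\partial x^m(\gamma_m\lambda)_\alpha=0$. The gauge is fixed on a patch $\lambda\bar\lambda\neq0$, and $\theta^\alpha$ is the sum of a ghost and an antighost. A similarity transformation, generated by a functional $R$ quartic in these fermions, removes the dependence on $\bar\lambda$. He also wrote a curved action containing only a metric $g_{mn}$ and a two-form $b_{mn}$. He conjectured that patch independence would bring in the Ramond-Ramond fields, imply all the field equations, and reproduce the model of [2]. The flat-space construction was revised in [4] and [5], and [4] lists Ramond-Ramond backgrounds as an open problem.

In this paper, the curved-space conjecture will be settled at the classical level. Some restriction on $R$ is needed, since an unrestricted $R$ can turn any background into flat space. For bosonic backgrounds, $R$ will be called *admissible* if it is at least quartic in fermions, apart from quadratic terms proportional to the pure spinor momenta. Section 4 gives the full definition, which also allows fermionic background fields. The results are as follows.

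**(A)** Nilpotent twistor-like BRST charges exist on each patch for every $(g,b)$. They can be made patch independent by admissible redefinitions if and only if $(g,b)$ is the $\theta=\hat\theta=0$ part of a Type II superspace satisfying

$$
\begin{gathered}
T_{\alpha\beta}{}^a=-\gamma^a_{\alpha\beta},\quad T_{\hat\alpha\hat\beta}{}^a=-\gamma^a_{\hat\alpha\hat\beta},\quad H_{\alpha\beta a}=\gamma_{a\alpha\beta},\quad H_{\hat\alpha\hat\beta a}=-\gamma_{a\hat\alpha\hat\beta},\\
T_{\alpha\hat\beta}{}^a=H_{\alpha\hat\beta a}=H_{\mu\nu\rho}=0,
\end{gathered}\tag{1.1}
$$

where $\mu=(\alpha,\hat\alpha)$. Every such superspace arises in this way. Tseytlin and Wulff [6] showed that (1.1) gives the generalized supergravity equations of [7].

**(B)** Whenever the charges are patch independent, they determine a patch-independent, conformally invariant gauge-fixed action with chiral BRST currents. In the backgrounds of [2], it is the Berkovits-Howe action.

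**(C)** For Type IIB, the superspace describes ordinary supergravity if and only if the charges also preserve a patch-independent measure for $(x,\theta,\hat\theta,\lambda,\hat\lambda)$. The density of this measure is $e^{-2\phi}\,\mathrm{sdet}E$, where $\phi$ is the dilaton.

The Ramond-Ramond bispinor $\mathcal P^{\alpha\hat\beta}$ is absent from the bosonic action. It will be found in the redefinition, through the term

$$
R\supset\frac13\oint\frac{\theta\bar\lambda}{\lambda\bar\lambda}\,(\lambda\gamma^a\theta)\,(\theta\gamma_a\mathcal P\hat p).\tag{1.2}
$$

All statements concern Poisson brackets and are local in spacetime. Reality conditions are not imposed.

Several ingredients come from earlier work. That nilpotency contains the essential superspace constraints, and holomorphicity the conventional ones, was observed in [2], following [8]. Actions were built from given supergravity constraints in [9]. The current algebra used below is that of [10], and Zavaleta [11] applied it to the pure spinor string with the Hamiltonian as an input. The currents of section 5 are a curved version of Siegel's [12], which also underlie doubled superspace [13]. The new points are the equivalence with the bosonic twistor-like theory and the construction of the Hamiltonian from the charges alone.

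The bosonic action will be gauge-fixed in sections 2 and 3, and redefinitions on one patch will be studied in section 4. Section 5 will prove (B), and sections 6 and 7 will prove the two directions of (A). Finally, (C) and (1.2) will be derived in section 8.

## 2. Worldsheet Action

Define $\ell^a=L\gamma^a\lambda$ and $N^{ab}=w\gamma^{ab}\lambda$, and similarly for hatted variables. In conformal gauge, with $\nabla=\partial_\tau+\partial_\sigma$ and $\bar\nabla=\partial_\tau-\partial_\sigma$, the curved action of [3] is

$$
\begin{aligned}
S=\int d\tau d\sigma\Big[&\tfrac12(g_{mn}+b_{mn})\nabla x^m\bar\nabla x^n+w\bar\nabla\lambda+\hat w\nabla\hat\lambda\\
&+\Omega_m^{ab}N_{ab}\bar\nabla x^m+\hat\Omega_m^{ab}\hat N_{ab}\nabla x^m+R_{abcd}N^{ab}\hat N^{cd}\\
&-\tfrac12\ell_m\nabla x^m-\tfrac12\hat\ell_m\bar\nabla x^m+\tfrac14\ell\cdot\hat\ell+\lambda\bar\Lambda+\hat\lambda\hat{\bar\Lambda}\Big].
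\end{aligned}\tag{2.1}
$$

Here $\lambda$ lies in the cone $\mathcal C$ of nonzero pure spinors, and the multiplier $\bar\Lambda$ is also pure. The connections $\Omega$ and $\hat\Omega$ are built from $g$ and $db$, and their form will not matter. No field equation is assumed.

From now on $\partial=\partial_\sigma$ and $\oint=\oint d\sigma$. Let $P_m$ be the momentum of $x^m$, let $e_m^a$ be a vielbein for $g$, and define

$$
\Pi^0_a=e_a^m(P_m+b_{mn}\partial x^n)+e_{am}\partial x^m,\qquad
\hat\Pi^0_a=e_a^m(P_m+b_{mn}\partial x^n)-e_{am}\partial x^m .\tag{2.2}
$$

The terms in the Hamiltonian quadratic in the multipliers are $\frac18(\ell+\hat\ell)^2-\frac14\ell\cdot\hat\ell$. They cancel because $\ell^2=\hat\ell^2=0$. So the first-order action is

$$
S=\int d\tau d\sigma\,\big[P\dot x+w\dot\lambda+\hat w\dot{\hat\lambda}-\mathcal H_0-LC-\hat L\hat C+\lambda\bar\Lambda+\hat\lambda\hat{\bar\Lambda}\big],\tag{2.3}
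$$

where $\mathcal H_0$ contains no multipliers and

$$
C_\alpha=\tfrac12(\gamma^a\lambda)_\alpha\big(\Pi^0_a-\Omega_a^{bc}N_{bc}-\hat\Omega_a^{bc}\hat N_{bc}\big).\tag{2.4}
$$

The constraint $\hat C$ is obtained by using $\gamma^a\hat\lambda$ and $\hat\Pi^0_a$. A general worldsheet zweibein only changes $\mathcal H_0$, after rescaling the pure spinor momenta and multipliers. Hatted formulas will be omitted when they mirror the unhatted ones.

## 3. Gauge Fixing

On the patch $\lambda^+\equiv\lambda\bar\lambda\neq0$, use the eleven $U(5)$ components $\lambda^I=(\lambda^+,\lambda_{jk})$ as coordinates, with momenta $w_I$. The other five components $\lambda^i$ are homogeneous functions of degree one in these. A patch will always mean the product of such a set with one for $\hat\lambda$.

One can write $\lambda\bar\Lambda=\lambda^IM_I$, where $M_+=\bar\Lambda_++\lambda^i\bar\Lambda_i/\lambda^+$ and $M^{jk}=\bar\Lambda^{jk}$. Since $\bar\Lambda_i$ is quadratic in $\bar\Lambda^{jk}$, this change of multipliers is invertible near the gauge slice $\bar\Lambda\propto\bar\lambda$ of [3].

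The independent constraints are therefore $C_i$ and $\lambda^I$. Because $\lambda^+$ is invertible, every function is a multiple of a constraint. Hence the constraints are first class in any background, and $\mathcal H_0$ can be absorbed in $M_+$. As in [3], the locus $\lambda=0$ is outside the patch, and the BRST construction is understood algebraically.

Introduce ghosts $(f^i,g_I)$ with conjugate antighosts $(m_i,n^I)$. Following [3], set

$$
\theta^\alpha=f^\alpha+n^I\partial_I\lambda^\alpha ,\tag{3.1}
$$

where $f^\alpha$ has only the five components $f^i$. Extend this point transformation canonically. Then $m_i=p_i$ and $g_I=\partial_I\lambda^\alpha p_\alpha$, and $w_I$ is shifted by a term bilinear in $\theta$ and $p$. In particular,

$$
\lambda^Ig_I=\lambda^\alpha p_\alpha,\qquad \lambda\gamma^af=\lambda\gamma^a\theta,\qquad \xi\equiv\frac{n^+}{\lambda^+}=\frac{\theta\bar\lambda}{\lambda\bar\lambda}.\tag{3.2}
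$$

Let $y=(x,\theta,\hat\theta,\lambda,\hat\lambda)$. Functions of $y$ are taken to be smooth in $x$ and holomorphic in $\lambda,\hat\lambda$. Their coefficients may lie in a Grassmann algebra, which allows fermionic background fields. Brackets are normalized so that momenta act as derivatives. The following terms will be used.

- A *current* is an expression linear in the momenta and in $\partial y$, with functions of $y$ as coefficients.
- A current is *internal* if it is a combination of $w,\hat w,p,\hat p$ only.
- The *degree* $(l,r)$ counts $\lambda$ minus $w$, and $\hat\lambda$ minus $\hat w$.
- The *level* counts $\theta,\hat\theta$ minus $p,\hat p$. For a current it lies between $-1$ and $33$.

Degree and level add under Poisson brackets. If $R$ is the integral of an even current of positive level, the canonical transformation $e^RF=F+\{F,R\}+\frac12\{\{F,R\},R\}+\dots$ is a finite sum.

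The BRST charges can now be given in closed form:

$$
Q=e^UQ_0,\quad \hat Q=e^U\hat Q_0,\qquad Q_0=\oint\lambda p,\qquad U=\oint(\xi\,fC+\hat\xi\,\hat f\hat C).\tag{3.3}
$$

They have degrees $(1,0)$ and $(0,1)$, and they inherit from $Q_0,\hat Q_0$ the relations

$$
\{Q,Q\}=\{\hat Q,\hat Q\}=\{Q,\hat Q\}=0.\tag{3.4}
$$

Write $\delta=\{Q_0,\cdot\}$. Since $\delta\xi=1$ and $\delta f=0$, one has $Q=\oint(\lambda^Ig_I+fC+\dots)$, where the omitted terms are at least cubic in fermions. Since $U$ has conventional ghost number zero, $Q$ has conventional ghost number one. So $Q+\hat Q$ is a Batalin-Fradkin-Vilkovisky charge for (2.3).

The gauge-fixed actions are, as usual [14], the canonical kinetic terms minus a Hamiltonian

$$
\mathcal H=\{Q+\hat Q,\Psi\},\tag{3.5}
$$

where $\Psi$ is a gauge fermion. For example, $\Psi=\oint\xi\mathcal H_0$ gives $\oint\mathcal H_0$ plus ghost terms. Since $\theta$ has no definite conventional ghost number, none will be required of $\Psi$.

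The generator $U$ has level 2, and $\delta C$ and $\delta\hat C$ are internal. Therefore

$$
Q=\oint\Big[\lambda p+\tfrac12(\lambda\gamma^a\theta)\Pi^0_a+(\text{internal, levels }0,1)+(\text{levels}\geq2)\Big],\tag{3.6}
$$

and likewise for $\hat Q$. Any pair of integrated currents of degrees $(1,0)$ and $(0,1)$ that satisfies (3.4) and (3.6) will be said to be in *normal form* for $(g,b)$.

## 4. Field Redefinitions on a Patch

A generator $R$ is *admissible* if it is the integral of an even current of degree $(0,0)$ and positive level whose parts of level 1 and 2 are internal. In a bosonic background only even levels occur, and this is the condition stated in the introduction. The quartic generator of [3] is admissible.

Admissible generators form a nilpotent Lie algebra, and their transformations preserve (3.6). The excluded terms are those which would change the twistor-like constraint itself. If they were allowed, $e^{U_{\rm flat}}e^{-U}$ would map the charges of every background to the flat ones, and patch independence would imply nothing.

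The charges *can be made patch independent* if, on each patch of a covering of $\mathcal C\times\hat{\mathcal C}$, there is an admissible $R$ such that the charges $e^RQ$ and $e^R\hat Q$ agree on overlaps when written in terms of $\theta$ and $p$.

It will now be shown that **on one patch, any two pairs in normal form for the same $(g,b)$ are related by an admissible redefinition.** In particular, nothing depends on the choice of higher terms made in (3.3).

Suppose that the two pairs agree below level $k\geq0$ and differ at level $k$ by $A=\oint a$ and $\hat A=\oint\hat a$. The level $k-1$ part of (3.4) gives

$$
\delta A=0,\qquad\hat\delta\hat A=0,\qquad\delta\hat A+\hat\delta A=0 .\tag{4.1}
$$

So $\delta a=\partial c$ for a homogeneous function $c$. The function $\delta c$ is constant and has nonzero degree, so it vanishes. Then $a'=a-\partial(\xi c)$ satisfies $\delta a'=0$, and

$$
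A=\delta R',\qquad R'=\oint\xi a'.
$$

The remainder $\hat A-\hat\delta R'$ is closed under both $\delta$ and $\hat\delta$. By the same shift, choose its density to be $\delta$-closed. The $\hat\delta$-variation of this density is some $\partial\hat c$, and $\delta\hat c=\hat\delta\hat c=0$ by degree. Subtracting $\partial(\hat\xi\hat c)$ gives a density $\hat a'$ annihilated by both operators. Then

$$
R=\oint(\xi a'+\hat\xi\hat a')\quad\text{satisfies}\quad\delta R=A,\quad\hat\delta R=\hat A .\tag{4.2}
$$

This $R$ has level $k+1$ and removes the difference at level $k$.

For $k=0,1$ the differences are internal by (3.6). The operators $\delta,\hat\delta$ preserve internal currents, and an internal total derivative is zero. So no shifts are needed in these cases and $R$ is internal. Thus every step is admissible, and the procedure ends because the level is bounded.

## 5. Gauge-Fixed Pure Spinor Action

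In this section and the next, $Q$ and $\hat Q$ denote patch-independent charges in normal form. The aim is to construct the left-moving and right-moving currents from them.

Define a bracket and a pairing of currents by [10]

$$
\Big\{\oint\epsilon(\sigma)\,j_1,\;j_2\Big\}=\epsilon\,[j_1,j_2]+\partial\epsilon\,\langle j_1,j_2\rangle .\tag{5.1}
$$

The pairing is graded symmetric and pairs each momentum with the corresponding $\partial y$. The operation $[j,\cdot]$ is a derivation of both the bracket and the pairing, and

$$
[j_1,j_2]+(-1)^{|j_1||j_2|}[j_2,j_1]=\partial\langle j_1,j_2\rangle.\tag{5.2}
$$

The notation $Qj$ means $\{Q,j\}$. Spans are taken locally, with functions of $y$ as coefficients. The span of all currents has rank $(64|64)$.

Patch independence enters through two facts about $\mathcal C$. First, by the Borel-Weil theorem, a holomorphic function of degree $l$ on $\mathcal C$ is a polynomial of degree $l$.

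Second, a holomorphic one-form on $\mathcal C$ vanishes if it has degree 0, or if it has degree 1 and annihilates the Euler vector $J=\lambda^Iw_I$. To see this, restrict the form to a linear two-plane of pure spinors. It extends over the origin by Hartogs' theorem, so it vanishes on the plane in both cases. Such planes span each tangent space: at the point where only $\lambda^+\neq0$, use the planes obtained by turning on one $\lambda_{jk}$.

Let $F_0$ be the span of the $w_I$, and call a current *$\lambda$-free* if it contains no $\lambda$, $\partial\lambda$ or $w$. The two facts show that a current of left degree zero, defined for all $\lambda$, is $\lambda$-free modulo $F_0$.

On each patch, $Q$ has a unique density $q$ of degree $(1,0)$ with $\langle J,q\rangle=0$, since $\langle J,\partial c\rangle=c$ for $c$ of this degree. These densities therefore agree on overlaps. By the two facts,

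$$
q\equiv\lambda^\alpha d_\alpha\pmod{F_0},\tag{5.3}
$$

where $d_\alpha$ is globally defined, $\lambda$-free and of degree $(0,0)$. By (3.6), $d_\alpha=p_\alpha+\frac12(\gamma^a\theta)_\alpha\Pi_a^0$ up to internal terms of nonnegative level and terms of level at least 2.

Equation (3.4) says that $Qq=\partial c$ and $\hat Qq=\partial c'$, with $c$ and $c'$ of degrees $(2,0)$ and $(1,1)$. Apply $Q$ and $\hat Q$ to $\langle J,q\rangle=0$. Using $QJ=-q$, $\hat QJ=0$ and $\langle q,q\rangle=0$, one finds $c=c'=0$. Hence

$$
Qq=\hat Qq=0.\tag{5.4}
$$

For any $\lambda$-free current $j$, (5.1) and (5.3) give

$$
Qw_I\equiv-\partial_I\lambda^\alpha d_\alpha,\qquad Qj\equiv\lambda^\alpha[d_\alpha,j]+\partial\lambda^\alpha\langle d_\alpha,j\rangle\pmod{F_0}.\tag{5.5}
$$

Now define the $\lambda$-free currents

$$
\Pi_a=\tfrac1{16}\gamma_a^{\alpha\beta}[d_\alpha,d_\beta],\qquad\Theta^\alpha=\tfrac1{10}\gamma^{a\,\alpha\beta}[d_\beta,\Pi_a].\tag{5.6}
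$$

Let $F_1,F_2,F_3$ and $\mathcal L$ be obtained from $F_0$ by adjoining successively $d_\alpha$, $\Pi_a$, $\Theta^\alpha$ and $Q\Theta^\alpha$. Since the generators added in $F_1,F_2,F_3$ are $\lambda$-free, a relation modulo these spans can be evaluated at each value of $\lambda$ and solved by linear algebra.

From $Qq=0$ and (5.5),

$$
\lambda^\alpha\lambda^\beta[d_\beta,d_\alpha]+\lambda^\alpha\partial\lambda^\beta\langle d_\beta,d_\alpha\rangle\in F_1 .
$$

No current in $F_1$ contains $\partial\lambda$, so the second term vanishes. The antisymmetric matrix $\langle d_\alpha,d_\beta\rangle$ lies in the irreducible $\mathbf{120}$, and $\lambda^{[\alpha}\partial\lambda^{\beta]}\neq0$, so this matrix is zero. Then $[d_\alpha,d_\beta]$ is symmetric by (5.2). Since the products $\lambda^\alpha\lambda^\beta$ span the $\mathbf{126}$ in $\mathbf{10}+\mathbf{126}$,

$$
\langle d_\alpha,d_\beta\rangle=0,\qquad[d_\alpha,d_\beta]\equiv\gamma^a_{\alpha\beta}\Pi_a\pmod{F_1}.\tag{5.7}
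$$

Invariance of the pairing shows that $\langle[d_\alpha,d_\beta],d_\gamma\rangle=\gamma^a_{\alpha\beta}\langle\Pi_a,d_\gamma\rangle$ is totally symmetric. It vanishes when two indices are contracted with the same pure spinor. The associated cubic form thus vanishes on every sum of two pure spinors. Every chiral spinor is such a sum, so

$$
\langle d_\alpha,\Pi_a\rangle=0.\tag{5.8}
$$

Next, $Q^2d_\alpha=0$ gives $(\gamma^a\lambda)_\alpha\lambda^\beta[d_\beta,\Pi_a]\in F_2$. The vector-spinors solving this linear condition form a proper subrepresentation of $\mathbf{16}+\mathbf{144}$. It contains the $\mathbf{16}$ because $(\gamma^a\lambda)_\alpha(\gamma_a\lambda)_\beta=0$. Therefore

$$
[d_\beta,\Pi_a]\equiv\gamma_{a\beta\gamma}\Theta^\gamma\pmod{F_2}.\tag{5.9}
$$

Applying $[d_\beta,\cdot]$ to (5.8) gives $\gamma^b_{\alpha\beta}\langle\Pi_b,\Pi_a\rangle=\langle d_\alpha,\Theta^\gamma\rangle\gamma_{a\gamma\beta}$. So the matrix $\langle d,\Theta\rangle\gamma_a$ is symmetric for every $a$. It follows that $\langle d,\Theta\rangle$ commutes with all $\gamma_{ab}$ and is a scalar $s$:

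$$
\langle d_\alpha,\Theta^\beta\rangle=s\,\delta_\alpha^\beta,\qquad\langle\Pi_a,\Pi_b\rangle=s\,\eta_{ab},\qquad\langle w_I,Q\Theta^\alpha\rangle=s\,\partial_I\lambda^\alpha .\tag{5.10}
$$

The last equation uses (5.5). The level-zero part of $\Pi_a$ is $\Pi_a^0$ plus internal terms. Hence $s=2$ modulo nilpotents, and $s$ is invertible.

Finally, $Q^2\Pi_a=0$ gives $(\lambda\gamma_a)_\alpha Q\Theta^\alpha\in F_3$. This expresses the five $Q\Theta^i$ in terms of the eleven $Q\Theta^I$. So $\mathcal L$ is spanned by

$$
(w_I,\ d_\alpha,\ \Pi_a,\ \Theta^\alpha,\ Q\Theta^I).\tag{5.11}
$$

The $w_I$ are orthogonal to $F_3$. Together with (5.7) and (5.8), this shows that the Gram matrix of (5.11) vanishes above its block antidiagonal. The antidiagonal blocks are invertible by (5.10). Thus $\mathcal L$ is nondegenerate and has rank $(32|32)$.

The relations above show that $Q$ preserves $\mathcal L$. To see that $\hat Q$ does, note that $\hat q$ is $\lambda$-free modulo $F_0$. So $\hat Q$ preserves $F_0$ and maps $\lambda$-free currents to $\lambda$-free currents modulo $F_0$. Apply $\hat Q$ in turn to $q$, $Qd_\alpha$ and $Q\Pi_a$, using (5.4) and $\hat QQ=-Q\hat Q$. This gives successively

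$$
\lambda^\alpha\hat Qd_\alpha\in F_1,\qquad(\gamma^a\lambda)_\alpha\hat Q\Pi_a\in F_2,\qquad(\lambda\gamma_a)_\alpha\hat Q\Theta^\alpha\in F_3 .
$$

At each step $\lambda$ can be removed because pure spinors span the spinor space. So $\hat Q$ preserves each $F_k$, and hence $\mathcal L$. Let $\mathcal R$ be the span constructed in the same way from $\hat Q$, which is also preserved by both charges.

Now let $\mathcal R'$ be any $Q$-invariant span of currents $j$ that have left degree zero and are defined for all $\lambda$. Then

$$
\mathcal R'\perp\mathcal L.\tag{5.12}
$$

Indeed, $\mathcal R'\perp F_0$ because $j$ contains no $\partial\lambda$. If $\mathcal R'\perp F_k$, then $\mathcal R'\perp QF_k$. For $k=0,1,2$ this says that $\lambda^\alpha\langle d_\alpha,j\rangle$, $(\gamma^a\lambda)_\alpha\langle\Pi_a,j\rangle$ and $(\lambda\gamma_a)_\alpha\langle\Theta^\alpha,j\rangle$ vanish respectively. The pairings are independent of $\lambda$, so $\mathcal R'\perp F_{k+1}$. The case $k=3$ gives (5.12).

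In particular $\mathcal R\perp\mathcal L$. By their ranks, every current is uniquely a sum of one in $\mathcal L$ and one in $\mathcal R$.

Let $T_L$ be one half of the inverse Gram matrix of $\mathcal L$ contracted with two of the currents (5.11), and define $T_R$ from $\mathcal R$ in the same way. These densities do not depend on the basis, so they are patch independent. Both charges annihilate them, because both preserve $\mathcal L$, $\mathcal R$ and the pairing. The sum $T_L+T_R=P\partial x+\dots$ generates reparameterizations of $\sigma$. Define

$$
\mathcal H=\oint(T_L-T_R).\tag{5.13}
$$

By the triangular form of the Gram matrix, $T_L=\Pi^a\Pi_a/2s$ plus terms proportional to $w_I$ or $d_\alpha$.

This Hamiltonian is a gauge fixing of (2.3). On each patch, $\zeta=e^Re^U\xi$ satisfies $Q\zeta=1$ and $\hat Q\zeta=0$. So (5.13) has the form (3.5) with

$$
\Psi=\oint(\zeta T_L-\hat\zeta T_R).\tag{5.14}
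$$

To check conformal invariance, note that orthogonality gives $\{\oint\epsilon T_R,\oint\eta T_L\}=\oint\epsilon\eta\,W$ for some density $W$. Since $T_L$ has weight two under $T_L+T_R$,

$$
\Big\{\oint\epsilon T_L,\oint\eta T_L\Big\}=\oint(\eta\,\partial\epsilon-\epsilon\,\partial\eta)T_L-\oint\epsilon\eta\,W .
$$

Antisymmetry in $\epsilon$ and $\eta$ forces $W=0$, so $T_L$ and $T_R$ generate commuting Virasoro algebras. Moreover $\{\oint\epsilon q,T_R\}=0$, since $QT_R=0$ and $q\in\mathcal L$. Therefore $\{\mathcal H,q\}=\partial q$, and similarly $\{\mathcal H,\hat q\}=-\partial\hat q$. The holomorphicity conditions thus follow from nilpotency.

It remains to compare with [2], whose charges will be identified with the present ones in section 7. In that model the currents of conformal weight $(0,1)$ are spanned by $\hat w$, $\hat d$, $E^a_M\bar\nabla Z^M$, $E^{\hat\alpha}_M\bar\nabla Z^M$ and the covariantized $\bar\nabla\hat\lambda$. They have left degree zero and are defined for all $\lambda$. Their span is $Q$-invariant because $Q$ commutes with conformal transformations.

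By (5.12) this span lies in $\mathcal R$. In the same way the currents of weight $(1,0)$ lie in $\mathcal L$, and both inclusions are equalities by rank. A stress tensor quadratic in currents is fixed by the weights it assigns, since these are read from the $\partial\epsilon$ term of (5.1). So the stress tensors of [2] are $T_L$ and $T_R$, and the first-order actions coincide. This proves (B).

## 6. Supergravity Constraints

A global current of degree $(0,0)$ is a current of the superspace variables $Z^M=(x,\theta,\hat\theta)$, plus terms linear in $w$ and $\hat w$. Dropping the latter commutes with the bracket and the pairing. Let $D_\mu=(D_\alpha,D_{\hat\alpha})$ be the images of $(d_\alpha,\hat d_{\hat\alpha})$, and keep the names $\Pi_a,\hat\Pi_a$ for the images of those currents.

By section 5, the $D_\mu$ are orthogonal to each other and to $\Pi_a,\hat\Pi_a$. Also

$$
\langle\Pi_a,\Pi_b\rangle=s\eta_{ab},\qquad\langle\hat\Pi_a,\hat\Pi_b\rangle=-\hat s\eta_{ab},\qquad\langle\Pi_a,\hat\Pi_b\rangle=0,\tag{6.1}
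$$

and, modulo the span of the $D_\mu$,

$$
[D_\alpha,D_\beta]\equiv\gamma^a_{\alpha\beta}\Pi_a,\qquad[D_{\hat\alpha},D_{\hat\beta}]\equiv\gamma^a_{\hat\alpha\hat\beta}\hat\Pi_a,\qquad[D_\alpha,D_{\hat\beta}]\equiv0 .\tag{6.2}
$$

The last relation follows from $\hat Qd_\alpha\in F_1$ and the hatted form of (5.5).

At $\theta=\hat\theta=0$, the normal form gives $D_\mu=p_\mu$. Orthogonality then excludes $\partial\theta^\mu$ terms from $\Pi_a$ and $\hat\Pi_a$ there. So on this locus they equal $\Pi^0_a$ and $\hat\Pi^0_a$ modulo $p_\mu$, and $s=\hat s=2$.

The momentum terms of a current define a vector field. Those of $(\Pi_a,D_\mu)$ form a frame on superspace, and so do those of $(\hat\Pi_a,D_\mu)$. Hence there is a matrix $\Lambda_a{}^b$, equal to the identity at $\theta=\hat\theta=0$, such that $\Pi_a-\Lambda_a{}^b\hat\Pi_b$ contains no momenta modulo the $D_\mu$. Currents without momenta are mutually orthogonal, so (6.1) gives

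$$
s\,\eta=\hat s\,\Lambda\eta\Lambda^T.
$$

Thus $\Lambda$ is a Lorentz transformation times a scale, and it can be absorbed by the corresponding spinor transformation of $D_{\hat\alpha}$. Then $s=\hat s$, and multiplying all $D_\mu$ by $(2/s)^{1/4}$ sets $s=2$. These changes of frame preserve the form of (6.2), since the $D_\mu$ are mutually orthogonal.

Let $\mathcal E_a$ be the current without momenta that is congruent to $\frac12(\Pi_a-\hat\Pi_a)$, and let $D_a=\frac12(\Pi_a+\hat\Pi_a)$. By (6.1), the currents $D_A=(D_a,D_\mu)$ are mutually orthogonal. Their vector fields form a frame $E_A$, so

$$
D_A=E_A^M(P_M+B_{MN}\partial Z^N)\tag{6.3}
$$

for a two-form $B$. Also $\langle\mathcal E^a,D_B\rangle=\delta^a_B$, so $\mathcal E^a$ is the vector component of $\mathcal E^A=\partial Z^ME_M^A$. On $\theta=\hat\theta=0$, the forms $E^a$ and $B$ restrict to $e^a$ and $b$.

Currents of the form (6.3) satisfy [10]

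$$
[D_A,D_B]=c_{AB}{}^CD_C+H_{ABC}\,\mathcal E^C,
$$

where $[E_A,E_B\}=c_{AB}{}^CE_C$ and $H=dB$, with the sign convention for its components fixed by this formula. Equation (6.2) now reads

$$
[D_\alpha,D_\beta]\equiv\gamma^a_{\alpha\beta}(D_a+\mathcal E_a),\qquad[D_{\hat\alpha},D_{\hat\beta}]\equiv\gamma^a_{\hat\alpha\hat\beta}(D_a-\mathcal E_a),\qquad[D_\alpha,D_{\hat\beta}]\equiv0 .\tag{6.4}
$$

Since $T_{\mu\nu}{}^a=-c_{\mu\nu}{}^a$, comparing the coefficients of $D_a$, $\mathcal E^a$ and $\mathcal E^\rho$ shows that (6.4) is equivalent to (1.1). This proves that (1.1) is necessary in (A).

## 7. Construction in a Given Background

Conversely, take a superspace satisfying (6.4) whose $E^a$ and $B$ restrict to $e^a$ and $b$. Let $V=\lambda^\alpha D_\alpha+\hat\lambda^{\hat\alpha}D_{\hat\alpha}$, and treat $\lambda,\hat\lambda$ for the moment as constants. Purity and (6.4) give

$$
[V,V]=-2(u^\alpha D_\alpha+\hat u^{\hat\alpha}D_{\hat\alpha}),\tag{7.1}
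$$

where $u$ and $\hat u$ are quadratic in $(\lambda,\hat\lambda)$. The $D_\mu$ are mutually orthogonal, so the Jacobi identity gives $[V,[V,V]]=0$. Modulo the $D_\mu$, this is

$$
(\lambda\gamma^au)(D_a+\mathcal E_a)+(\hat\lambda\gamma^a\hat u)(D_a-\mathcal E_a)=0 .
$$

Hence $\lambda\gamma^au=\hat\lambda\gamma^a\hat u=0$, and $u$ and $\hat u$ are tangent to the two cones. The part of $u$ independent of $\lambda$ must be tangent at every $\lambda$, so it vanishes. The same holds for the part of $\hat u$ independent of $\hat\lambda$. Therefore

$$
\mathbf Q=\oint(V+u^Iw_I+\hat u^I\hat w_I)\tag{7.2}
$$

is globally defined, and it is a sum $Q+\hat Q$ of terms of degrees $(1,0)$ and $(0,1)$.

In $\{\mathbf Q,\mathbf Q\}$, the $\partial\lambda$ and $\partial\hat\lambda$ terms vanish by orthogonality, and the $D_\mu$ terms cancel by (7.1). What remains is the integral of a vector field $z$ along the cones. Applying the identity $\{\{\mathbf Q,\mathbf Q\},\mathbf Q\}=0$ to $Z^M$ gives

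$$
(z\lambda^\alpha)E_\alpha^M+(z\hat\lambda^{\hat\alpha})E_{\hat\alpha}^M=0,
$$

so $z=0$. Separating degrees gives (3.4).

The cancellation of the $D_\mu$ terms also shows that (7.2) is the only nilpotent completion of $\oint V$ by terms linear in $w$ and $\hat w$. The charges of [2] are such a completion, so they equal (7.2).

To reach the normal form, choose coordinates with $E_\mu=\partial/\partial\theta^\mu$ at $\theta^\mu=0$, and choose the gauge $B_{\mu M}=0$ there. Then

$$
D_\mu=p_\mu+\theta^\nu G_{\nu\mu}+(\text{internal, levels }0,1)+(\text{levels}\geq2),
$$

where $G_{\nu\mu}$ is a combination of $P_m$ and $\partial x^m$ with $x$-dependent coefficients. The non-internal part of (6.4) at level zero gives

$$
2G_{(\alpha\beta)}=\gamma^a_{\alpha\beta}\Pi^0_a,\qquad2G_{(\hat\alpha\hat\beta)}=\gamma^a_{\hat\alpha\hat\beta}\hat\Pi^0_a,\qquad G_{(\alpha\hat\beta)}=0 .
$$

The antisymmetric part of $G$ is removed by the generator $\frac12\oint\theta^\mu\theta^\nu G_{[\mu\nu]}$. This is a superspace diffeomorphism combined with a gauge transformation of $B$, and it does not involve the pure spinors.

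The global charges (7.2) are now in normal form for $(g,b)$. By section 4, on every patch they are obtained from the twistor-like charges (3.3) by an admissible redefinition. The construction of section 6 returns the superspace one started with. This completes the proof of (A), which covers in particular $AdS_5\times S^5$ and the Ramond-Ramond plane wave considered in [3].

## 8. Dilaton and Ramond-Ramond Fields

The preceding sections apply to both Type II theories. This section uses the solution of the Bianchi identities in [6], which is written out there for Type IIB. The constraints (1.1) are equation (1.6) of that paper, up to a constant rescaling of the spinor frames and the sign convention for $H$.

It is shown in [6] that, after conventional choices of frame and Lorentz connection, the only nonzero torsions of dimension $\frac12$ are

$$
T_{\alpha\beta}{}^\gamma=2\delta^\gamma_{(\alpha}\chi_{\beta)}-\gamma^a_{\alpha\beta}(\gamma_a\chi)^\gamma\tag{8.1}
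$$

and its hatted copy. The Ramond-Ramond bispinor $\mathcal S$ appears in $T_{a\alpha}{}^{\hat\beta}=\frac18(\gamma_a\mathcal S)_\alpha{}^{\hat\beta}$. In the conventions of [6], with fermions set to zero and $\mathcal X_a=X_a+K_a$, the field equations are

$$
\begin{gathered}
R_{ab}+2\nabla_{(a}\mathcal X_{b)}-\tfrac14H_{acd}H_b{}^{cd}+\tfrac1{128}\mathrm{Tr}(\mathcal S\gamma_a\mathcal S\gamma_b)=0,\\
\nabla^cH_{abc}-2\mathcal X^cH_{abc}-4\nabla_{[a}\mathcal X_{b]}-\tfrac1{64}\mathrm{Tr}(\mathcal S\gamma_a\mathcal S\gamma_b\sigma^3)=0,\\
R_a{}^a-\tfrac1{12}H_{abc}H^{abc}+4\nabla^a\mathcal X_a-4\mathcal X^a\mathcal X_a=0,\\
\gamma^a\nabla_a\mathcal S-\gamma^a\mathcal S(X_a-\sigma^3K_a)+\big(\tfrac18\gamma^a\sigma^3\mathcal S\gamma^{bc}+\tfrac1{24}\gamma^{abc}\sigma^3\mathcal S\big)H_{abc}=0,\\
\nabla_{(a}K_{b)}=0,\qquad X^aK_a=0,\qquad2\nabla_{[a}X_{b]}+K^cH_{abc}=0 .
\end{gathered}\tag{8.2}
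$$

By (A), patch independence implies all of these equations. Ordinary supergravity is the case $\chi_\mu=\nabla_\mu\phi$, which gives $K_a=0$ and $X_a=\partial_a\phi$ [6,15].

If the metric has no Killing vector, (8.2) already reduces to the ordinary equations. But there are superspaces satisfying (1.1) with $K_a\neq0$, such as the $\eta$-deformation of $AdS_5\times S^5$ [6,7]. By (A) and (B), these also have patch-independent charges and action. So the classical conjecture of [3] needs one more condition to give the dilaton. Extra modes of the linearized pure spinor theory were noticed by Mikhailov [16].

The missing condition concerns the measure. The idea of studying the background through the vector field defined by $Q$, and through its divergence, comes from Mikhailov and Zavaleta [17].

The cone has a nowhere-vanishing Lorentz-invariant top form $[d\lambda]$ of degree 8 [18]. By a patch-independent measure is meant a nowhere-vanishing Berezinian for $y$ which is holomorphic and homogeneous on all of $\mathcal C\times\hat{\mathcal C}$. Its ratio to $\mathrm{sdet}(E_M^A)\,dZ\,[d\lambda][d\hat\lambda]$ is polynomial in $\lambda,\hat\lambda$, and so is the inverse ratio. Every such measure is therefore

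$$
e^{-2\phi(Z)}\,\mathrm{sdet}(E_M^A)\,dZ\,[d\lambda][d\hat\lambda]\tag{8.3}
$$

for some superfield $\phi$.

By (7.1) and (8.1), $Q$ acts on functions of $y$ as $\lambda^\alpha\nabla_\alpha+(\lambda\chi)J$, where $\nabla_\alpha$ includes the Lorentz connection acting on the pure spinors. For $\phi=0$, the divergence of the first term is the supertrace of the torsion,

$$
-\lambda^\alpha T_{\alpha\beta}{}^\beta=-(1+16-10)(\lambda\chi).
$$

The divergence of the second term is $(8+1)(\lambda\chi)$. So for the measure (8.3),

$$
\mathrm{div}\,Q=2\lambda^\alpha(\chi_\alpha-\nabla_\alpha\phi),\qquad\mathrm{div}\,\hat Q=2\hat\lambda^{\hat\alpha}(\chi_{\hat\alpha}-\nabla_{\hat\alpha}\phi).\tag{8.4}
$$

Both vanish exactly when $\chi_\mu=\nabla_\mu\phi$, which proves (C).

Finally, to locate the Ramond-Ramond field in $R$, take a bosonic background. Consider the lowest-level terms in $d_\alpha$, $\Pi_a$ and $\Theta^\alpha$ that are proportional to $\hat p$ and independent of $\hat\theta$. Call their coefficients $A_\alpha$, $A_a$ and $\mathcal P^\alpha$, with the hatted index suppressed. They are of order $\theta^2$, $\theta$ and $\theta^0$ respectively.

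The vector part of (5.9) shows that $T_{a\alpha}{}^{\hat\beta}$ at $\theta=\hat\theta=0$ is a fixed multiple of $(\gamma_a\mathcal P)_\alpha{}^{\hat\beta}$. So $\mathcal P$ is the Ramond-Ramond bispinor up to normalization. With $\partial_\alpha=\partial/\partial\theta^\alpha$, equations (5.7) and (5.9) give

$$
\partial_\alpha A_\beta+\partial_\beta A_\alpha=\gamma^a_{\alpha\beta}A_a,\qquad\partial_\beta A_a=(\gamma_a\mathcal P)_\beta .
$$

Using $\gamma^a_{(\alpha\beta}\gamma_{a\,\gamma)\delta}=0$, the general solution is

$$
A_a=\theta\gamma_a\mathcal P,\qquad A_\alpha=\tfrac13(\gamma^a\theta)_\alpha(\theta\gamma_a\mathcal P)+\partial_\alpha\Phi,\tag{8.5}
$$

where $\Phi$ is cubic in $\theta$ and can be removed by a change of the coordinate $\hat\theta$.

At level 1, the twistor-like charge $Q$ of (3.3) contains $\hat p$ only together with $\hat\theta$. So the term $\lambda^\alpha A_\alpha\hat p$ must come from $\delta R$. Since $\delta\xi=1$ and $(\lambda\gamma^a\theta)(\gamma_a\theta)_\alpha$ is $\delta$-closed, $R$ contains the term (1.2), up to $\delta$-closed terms and this change of coordinates. Its coefficient is unconstrained on a single patch, and obeys the Dirac equation in (8.2) once the patches are required to agree.

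Quantum corrections, including the Fradkin-Tseytlin term, have not been treated. It remains open whether invariance of the measure (8.3) follows from patch independence at one loop.
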